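\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cb}{\mathcal B}
\newcommand{\cac}{\mathcal C}
\newcommand{\ce}{\mathcal E}
\newcommand{\cg}{\mathcal G}
\newcommand{\ch}{\mathcal H}
\newcommand{\ci}{\mathcal I}
\newcommand{\cj}{\mathcal J}
\newcommand{\ck}{\mathcal K}
\newcommand{\cx}{\mathcal X}
\newcommand{\cxl}{\mathcal X_{\mathrm{loc}}}
\newcommand{\Esp}{\mathcal E^{\gamma,\kappa}_{2,\infty}(T)}
\newcommand{\bfb}{\mathbf B}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
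\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Dt}{D_{\mathrm t}}
\newcommand{\Dx}{D_{\mathrm x}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Hyperbolic Anderson model without Strichartz estimates]
{Hyperbolic Anderson model:\\ the Stratonovich setting without Strichartz estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Deya, Song and Tindel on the pathwise Stratonovich solution of the wave equation with a multiplicative space-time Gaussian noise. The noise is written as a fractional derivative of a continuous field. This turns the Young wave integral into a Lebesgue integral, which is bounded by the Cauchy--Schwarz inequality and Plancherel's identity. The argument is the same in every dimension. For $d=2$ it relaxes their condition $a_0+a<\frac12$ to $a_0+a<1$.
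\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{CDST}, Chen, Deya, Song and Tindel gave a pathwise treatment of the following equation on $[0,T]\times\R^d$:
\begin{equation}\label{e:wave}
\frac{\partial^2u}{\partial t^2}=\Delta u+u\,\dot W,\qquad u(0,\cdot)=u_0,\qquad \frac{\partial u}{\partial t}(0,\cdot)=\dot u_0 .
\end{equation}
Here $\dot W$ is a centered Gaussian noise with covariance
\begin{equation}\label{e:cov}
\E[\dot W(s,x)\dot W(t,y)]=|s-t|^{-a_0}\,\Gamma(x-y),
\end{equation}
where $a_0\in[0,1)$ and $\Gamma$ is a nonnegative definite distribution with spectral measure $\mu$. Their main result \cite[Theorem 1.1 and Proposition 5.6]{CDST} concerns $d\in\{1,2\}$. It says that \eqref{e:wave} has a unique Stratonovich solution whenever
\begin{equation}\label{e:cond}
\int_{\R^d}\Big(\frac1{1+|\xi|}\Big)^{\rho-a_0-\eta}\mu(d\xi)<\infty\quad\text{for some }\eta>0,
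\end{equation}
with $\rho=1$ if $d=1$ and $\rho=\frac12$ if $d=2$. The solution is a mild solution in a space $\Esp$ of H\"older paths with values in weighted Besov spaces, and the integral against the noise is a limit of Riemann sums. The initial data lie in the Sobolev space $\ch^{1+\ka}\times\ch^\ka$.

The purpose of this note is to prove that result by elementary means, with the same path space and the same Riemann sums. We obtain the following statement, whose detailed form is Proposition \ref{prop:main} and Corollary \ref{cor:scaling}.

\begin{theorem}\label{thm:main}
Let $d\ge1$, $T>0$ and $(u_0,\dot u_0)\in\ch^1\times L^2$. Suppose that \eqref{e:cond} holds with $\rho=1$. Then there are $\ga,\ka\in(0,1)$ such that, almost surely, equation \eqref{e:wave} has a unique Stratonovich solution in $\Esp$. If $\Gamma\ne0$ satisfies $\Gamma(cx)=c^{-a}\Gamma(x)$ for all $c>0$ and some $a>0$, then \eqref{e:cond} is equivalent to $a_0+a<\rho$.
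\end{theorem}

Condition \eqref{e:cond} gets weaker as $\rho$ increases, so Theorem \ref{thm:main} contains the theorem of \cite{CDST}. It holds for all the exponents $\ga,\ka$ and all the weights allowed there.

Here is how this result relates to other work on the Stratonovich wave equation.

\noindent(i) The closest work is \cite{CDST} itself. Its proof develops a Littlewood--Paley calculus in weighted spaces, derives Strichartz type bounds from the explicit wave kernels in dimensions $1$ and $2$, and builds the integral by comparing successive Riemann sums. An earlier pathwise result for $d=1$, based on a rotation of the plane, is due to Quer-Sardanyons and Tindel \cite{QT}.

\noindent(ii) Expansions in multiple Stratonovich integrals were used for time-independent noises by Balan \cite{Balan} and by Chen and Hu \cite{CH}. For the covariance \eqref{e:cov} with $\Gamma\ge0$, $d\le3$ and constant initial data, X.~Chen \cite{XChen} obtained in this way a solution under the sharp condition \eqref{e:cond} with $\rho=2$ and $\eta=0$. This allows rougher noises than Theorem \ref{thm:main}, but the notion of solution is different, since the integral is a limit in $L^2(\Omega)$.

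\noindent(iii) Chapouto, Li and Oh \cite{CLO} proved pathwise local wellposedness for nonlinear wave equations on the torus, including noises which are white in time. They combine the sewing lemma, random tensor estimates and the Fourier restriction norm method. Young evolutions driven by Gaussian operator paths, together with spatial cutoffs and finite propagation, also appear in the monograph of L.~Chen \cite{LChen} on moment growth.

\smallskip

Our strategy is as follows. Let $\cg_t$ be the wave propagator and $\phi$ a test function. The term to be understood in the mild form of \eqref{e:wave} is
\[
\Big\langle\int_0^t\cg_{t-r}(u_r\,dW_r),\phi\Big\rangle=\dot W(u\psi^t),\qquad\text{where }\psi^t_r=\1_{[0,t]}(r)\,\cg_{t-r}\phi .
\]
We write $\dot W=DZ$, where $Z$ is a continuous field and $D$ is an explicit average of finite differences in time and in space. We then take the Lebesgue integral
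\begin{equation}\label{e:idea}
\dot W(u\psi^t)=\int_{\R^{1+d}}Z\;D(u\psi^t)
\end{equation}
as a definition. The Riemann sums of \cite{CDST} are given by the same formula, with $u\psi^t$ replaced by a step function in time. It thus suffices to bound finite differences of the product $u\psi^t$ in $L^1$, and by Cauchy--Schwarz this requires only $L^2$ information on each factor. In $L^2$ the propagator gains a full derivative in every dimension, because its symbol is $\sin(t|\xi|)/|\xi|$. The outcome is a Gronwall inequality, which solves the equation in each light cone. Weights are inserted only after the solution has been found.

Several of these ideas are borrowed. Defining a Young integral by moving a fractional derivative onto the integrand is due to Z\"ahle \cite{Zahle}. It was applied to differential equations by Nualart and R\u{a}\c{s}canu \cite{NR}, and to parabolic equations by Maslowski and Nualart \cite{MN} and by Hinz and Z\"ahle \cite{HZ}. Localization in light cones is classical; see \cite{Zach} for its use with a multiplicative noise. Absorbing the growth of the noise in a time-dependent exponential weight, as we do at the very end, is a device of Hairer and Labb\'e \cite{HL} which is also used in \cite{CDST}. Our contribution is to observe that \eqref{e:idea}, with a derivative in both variables, replaces all three stages of the proof in \cite{CDST}. Apart from basic Fourier analysis and the spectral representation of the noise, we only quote Kolmogorov's criterion and the finite speed of propagation of free waves.

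We do not claim that $\rho=1$ is optimal for pathwise solutions. Nor do we reprove two auxiliary results of \cite{CDST} which our argument bypasses: the Strichartz bounds in weighted $L^p$ scales, and the deterministic theory for general Besov-valued drivers.

Section \ref{sec:spaces} introduces the spaces and the operator $D$. Section \ref{sec:kernel} contains the bounds on the wave kernel. In Section \ref{sec:young} we solve the equation for a deterministic function $Z$, and in Section \ref{sec:noise} we construct $Z$ from the Gaussian noise.

\begin{notation}
We set $\jb{\xi}=1+|\xi|$. The norm of $\ch^s=\ch^s(\R^d)$ is $\|f\|_s=\|\jb{\cdot}^s\hat f\|_{L^2}$. The open ball of radius $R$ about the origin is $\bfb_R$, and $\cac_c^\infty=\cac_c^\infty(\R^d)$. Paths indexed by $[0,T]$ are extended by $0$ to all other times. The constants in $\lesssim$ may depend on $d$, $T$, the exponents in \eqref{e:param} and the objects $\vp_0,b_0,b,K$ fixed below. They never depend on $R,n,j$ or on the time variables.
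\end{notation}

\section{Function spaces and fractional derivatives}\label{sec:spaces}

Sections \ref{sec:spaces} to \ref{sec:young} are deterministic. They involve five exponents such that
\begin{equation}\label{e:param}
0<\ep<\al<\ka,\qquad \ep<\be<\ga,\qquad \al+\be+\ga+\ka+\ep\le1 .
\end{equation}
The pair $(\be,\al)$ is the regularity in time and space needed to integrate against the noise. The pair $(\ga,\ka)$ is the regularity of the solution, and $\ep$ is a margin.

\subsection{Spaces of paths}

The equation will be solved in unweighted spaces.

\begin{definition}\label{def:X}
For a path $u$ and $t\in[0,T]$, set
\[
N_t(u)=\|u\|_{\cac^\be([0,t];\ch^\al)},\qquad M_t(u)=\|u\|_{\cac^{\ga+\ep}([0,t];\ch^\ka)},
\]
where each norm is the sum of the supremum norm and the H\"older seminorm. Thus $N_t\lesssim M_t$. We write $\cx=\cac^\be([0,T];\ch^\al)$, and $u\in\cxl$ means that $\chi u\in\cx$ for every $\chi\in\cac_c^\infty$.
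\end{definition}

We also recall the spaces of \cite[Definitions 2.7 and 4.2]{CDST}. Fix $\vp_0\in\cac_c^\infty$ with nonzero integral, normalized so that $\int\vp_0=1$. Set $\Phi_j=2^{dj}\vp_0(2^j\cdot)$ for $j\ge0$, and $\vp_j=\Phi_j-\Phi_{j-1}$ for $j\ge1$. The further moment conditions imposed in \cite{CDST} will not be needed.

\begin{definition}\label{def:E}
For $\nu\ge0$, let $L^2_\nu=L^2(e^{-\nu|x|}dx)$, and let $\cb^{\ka,\nu}$ be the closure of $\cac_c^\infty$, within the distributions, for the norm
\[
\|f\|_{\cb^{\ka,\nu}}=\sup_{j\ge0}2^{j\ka}\|\vp_j*f\|_{L^2_\nu}.
\]
Fix $b_0\ge0$ and $b>0$, and set $\nu_t=b_0+bt$. Then $\ce=\Esp$ is the space of paths with $u_t\in\cb^{\ka,\nu_t}$ and
\[
\|u\|_{\ce}=\sup_{0\le t\le T}\|u_t\|_{\cb^{\ka,\nu_t}}+\sup_{0\le s<t\le T}\frac{\|u_t-u_s\|_{\cb^{\ka,\nu_t}}}{|t-s|^\ga}<\infty .
\]
\end{definition}

The next lemma serves only to translate our final result into these spaces.

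\begin{lemma}\label{lem:besov}
Let $0\le\nu\le\nu_T$.

\noindent\textnormal{(i)} For $\chi\in\cac_c^\infty$ we have $\|\chi f\|_\al\le C_\chi\|f\|_{\cb^{\ka,\nu}}$. In particular $\ce\subset\cxl$.

\noindent\textnormal{(ii)} We have $\ch^\ka\subset\cb^{\ka,\nu}$, with $\|f\|_{\cb^{\ka,\nu}}\lesssim\|f\|_\ka$.

\noindent\textnormal{(iii)} Let $\nu>0$. Suppose that for each $R\ge1$ the distribution $f$ agrees on $\bfb_R$ with some $f^R\in\ch^\ka$. If $e^{-\nu R/4}\|f^R\|_\ka$ is bounded by $S$ and tends to $0$ as $R\to\infty$, then $f\in\cb^{\ka,\nu}$ and $\|f\|_{\cb^{\ka,\nu}}\lesssim S$.
\end{lemma}

\begin{proof}
(i) Let $\|f\|_{\cb^{\ka,\nu}}=1$ and $g=\chi f$, and allow constants to depend on $\chi$. Since $\sum_{i\le j}\vp_i*f=\Phi_j*f\to f$, we have $\|f\|_{L^2_\nu}\lesssim1$ and $\|f-\Phi_j*f\|_{L^2_\nu}\lesssim2^{-j\ka}$. The difference $\Phi_j*g-\chi(\Phi_j*f)$ is supported in a fixed ball, and it is bounded by $C2^{-j}|\Phi_j|*|f|$ because $\chi$ is Lipschitz. Hence $\|g-\Phi_j*g\|_{L^2}\lesssim2^{-j\ka}$. Choose $c$ such that $|\hat\vp_0|\le\frac12$ outside $\bfb_c$. Plancherel's identity gives $\int_{|\xi|\ge c2^j}|\hat g|^2\lesssim4^{-j\ka}$, and therefore $\|g\|_\al^2\lesssim1+\sum_j4^{j(\al-\ka)}\lesssim1$.

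(ii) For $j\ge1$ we have $|\hat\vp_j(\xi)|\lesssim\min(1,2^{-j}|\xi|)$. So $|\hat\vp_j(\xi)|\lesssim2^{-j\ka}\jb{\xi}^\ka$ for all $j\ge0$, which gives $2^{j\ka}\|\vp_j*f\|_{L^2}\lesssim\|f\|_\ka$. Moreover $\cac_c^\infty$ is dense in $\ch^\ka$.

(iii) All the $\vp_j$ are supported in one ball $\bfb_c$ with $c\ge1$, so $\vp_j*f=\vp_j*f^{R+c}$ on $\bfb_R$. By Fubini's theorem and the last bound,
\[
4^{j\ka}\|\vp_j*f\|^2_{L^2_\nu}=\int_0^\infty\nu e^{-\nu R}\,4^{j\ka}\|\vp_j*f\|^2_{L^2(\bfb_R)}\,dR
\lesssim S^2\int_0^\infty\nu e^{-\nu R}e^{\nu(R+c)/2}\,dR\lesssim S^2 .
\]
Now apply this estimate to $f-f^{R_0}$, which vanishes on $\bfb_{R_0}$. Its norm is at most a constant times $\sup_{R\ge R_0}e^{-\nu R/4}\|f^R\|_\ka$, which tends to $0$. By (ii), $f$ lies in the closure of $\cac_c^\infty$.
\end{proof}

\subsection{Fractional derivatives of products}

We use truncated derivatives of Marchaud type, of order $\al-\ep$ in space and $\be-\ep$ in time.

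\begin{definition}\label{def:D}
For $f\in L^1(\R^d)$ and $F\in L^1(\R^{1+d})$, set
\[
\Dx f=f+\int_{|y|\le1}\frac{f-f(\cdot-y)}{|y|^{d+\al-\ep}}\,dy,\qquad
\Dt F=F+\int_{-1}^1\frac{F-F_{\cdot-\tau}}{|\tau|^{1+\be-\ep}}\,d\tau,
\]
whenever these $L^1$-valued integrals converge absolutely. For a function $h=h_r(x)$ we set $Dh=\Dt\Dx h$, where $\Dx$ acts on each $h_r$.
\end{definition}

If $h$ vanishes outside $[0,T]\times\bfb_R$, then $Dh$ vanishes outside $[-1,T+1]\times\bfb_{R+1}$. Writing $\omega_F(\tau)=\|F-F_{\cdot-\tau}\|_{L^1}$, we also have
\begin{equation}\label{e:Dt}
\|\Dt F\|_{L^1}\le\|F\|_{L^1}+2\int_0^1\frac{\omega_F(\tau)}{\tau^{1+\be-\ep}}\,d\tau .
\end{equation}
The same definition and bound apply to functions of time alone. For $F=\1_{[s,t)}$ we have $\omega_F(\tau)\le2\min(\tau,t-s)\le 2\tau^\be(t-s)^{1-\be}$, so that
\begin{equation}\label{e:indic}
\|\Dt\1_{[s,t)}\|_{L^1(\R)}\lesssim|t-s|^{1-\be},\qquad 0\le s<t\le T .
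\end{equation}

Our only product rule in space is the following one.

\begin{lemma}\label{lem:prod}
For $f,g\in\ch^\al$ we have $\|\Dx(fg)\|_{L^1}\lesssim\|f\|_\al\|g\|_\al$.
\end{lemma}

\begin{proof}
Let $f^y=f(\cdot-y)$. By Plancherel's identity, $\|f-f^y\|_{L^2}\lesssim|y|^\al\|f\|_\al$. By Cauchy--Schwarz, the $L^1$ norm of $fg-f^yg^y=(f-f^y)g+f^y(g-g^y)$ is then $\lesssim|y|^\al\|f\|_\al\|g\|_\al$. Finally, $|y|^{\ep-d}$ is integrable on $\bfb_1$.
\end{proof}

We now add the time variable. For $n\ge0$ let $t_k=kT2^{-n}$. The step approximation of a path $h$ is
\[
h^{(n)}=\sum_{0\le k<2^n}\1_{[t_k,t_{k+1})}\otimes h_{t_k}.
\]

\begin{lemma}\label{lem:key}
Let $u,v\in\cx$ and $t\in[0,T]$, and suppose that $v_r=0$ for $r\ge t$. Then
\begin{align}
\|D(uv)\|_{L^1}&\lesssim N_T(v)\Big(\|u_0\|_\al+\int_0^tN_r(u)\,dr\Big),\label{e:key1}\\
\big\|D\big(uv-(uv)^{(n)}\big)\big\|_{L^1}&\lesssim2^{-n\ep}N_T(v)N_t(u).\label{e:key2}
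\end{align}
\end{lemma}

\begin{proof}
We may assume $N_T(v)=1$. Set $F_r=\Dx(u_rv_r)$, and let $0<\tau\le1$.

\noindent\textit{Step 1: Proof of \eqref{e:key1}.} Write
\[
u_rv_r-u_{r-\tau}v_{r-\tau}=(u_r-u_{r-\tau})\,v_r+u_{r-\tau}\,(v_r-v_{r-\tau}).
\]
The first term vanishes unless $r\in[0,t]$, and in that case
\[
\|u_r-u_{r-\tau}\|_\al\,\|v_r\|_\al\le\tau^\be N_r(u)+\|u_0\|_\al\1_{\{r<\tau\}}.
\]
The second term vanishes unless $r-\tau\in[0,t]$, and in that case
\[
\|u_{r-\tau}\|_\al\,\|v_r-v_{r-\tau}\|_\al\le\tau^\be N_{r-\tau}(u).
\]
We apply Lemma \ref{lem:prod} and integrate in $r$. This gives
\begin{equation}\label{e:omega}
\omega_F(\tau)\lesssim\tau^\be\Big(\|u_0\|_\al+\int_0^tN_r(u)\,dr\Big).
\end{equation}
The same lemma gives $\|F\|_{L^1}\lesssim\int_0^tN_r(u)\,dr$. Now \eqref{e:key1} follows from \eqref{e:Dt}.

\noindent\textit{Step 2: Proof of \eqref{e:key2}.} Assume in addition that $N_t(u)=1$, and set $\ell=T2^{-n}$. By Lemma \ref{lem:prod}, the norm of $F$ in $\cac^\be([0,t];L^1(\R^d))$ is $\lesssim1$. The same holds on $[0,T]$, since $F_r=0$ for $r\ge t$. Hence
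\[
\|F-F^{(n)}\|_{L^1}\lesssim\ell^\be .
\]
The step function $F^{(n)}$ has a jump of norm $\lesssim1$ at time $0$, and $2^n$ further jumps of norm $\lesssim\ell^\be$. Each jump contributes at most $\tau$ times its norm to $\omega_{F^{(n)}}(\tau)$. So for $\tau\le\ell$ we have $\omega_{F^{(n)}}(\tau)\lesssim\tau\ell^{\be-1}\le\tau^\be$. Using this and \eqref{e:omega} when $\tau\le\ell$, and the previous display when $\tau>\ell$, we get
\[
\omega_{F-F^{(n)}}(\tau)\lesssim\min(\tau,\ell)^\be .
\]
Since $0<\ep<\be$, inequality \eqref{e:Dt} yields $\|\Dt(F-F^{(n)})\|_{L^1}\lesssim\ell^\ep$, which is \eqref{e:key2}.
\end{proof}

\section{Increments of the wave kernel}\label{sec:kernel}

This section collects what we need about the free equation. The wave operator is $\cg_tf=G_t*f$, where
\[
\hat G_t(\xi)=\frac{\sin(t|\xi|)}{|\xi|}\quad\text{for }t\ge0,\qquad G_t=0\quad\text{for }t<0 .
\]
In every dimension, $G_t$ is an even distribution supported in $\{|x|\le t\}$. This is the finite speed of propagation \cite[Section 2.4.3]{Evans}. For $\phi\in\cac_c^\infty$ and $r,t\in[0,T]$, we set
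\[
\psi^t_r=\cg_{t-r}\phi,\qquad\text{and}\qquad\bar u_t=\cos(t\sqrt{-\Delta})\,u_0+\cg_t\dot u_0 .
\]
Note that $\psi^t_r=0$ for $r\ge t$. In particular $\psi^0=0$.

\begin{lemma}\label{lem:wave}
For $0\le s<t\le T$ we have
\[
N_T(\psi^t-\psi^s)\lesssim|t-s|^{\ga+\ep}\|\phi\|_{-\ka},\qquad\text{and}\qquad M_T(\bar u)\lesssim\|u_0\|_{\ch^1}+\|\dot u_0\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Fix $\xi$. On $(-\infty,T]$ the function $g(\tau)=\hat G_\tau(\xi)$ is $1$-Lipschitz and satisfies $|g|\lesssim\jb{\xi}^{-1}$. So for $r,r'\in[0,T]$,
\begin{align*}
|g(t-r)-g(s-r)-g(t-r')+g(s-r')|&\lesssim\min\big(|t-s|,\,|r-r'|,\,\jb{\xi}^{-1}\big)\\
&\le|t-s|^{\ga+\ep}\,|r-r'|^\be\,\jb{\xi}^{-\al-\ka},
\end{align*}
where we used $1-\ga-\ep-\be\ge\al+\ka$. This bounds the H\"older seminorm of $\psi^t-\psi^s$. It also bounds the supremum norm, because the path vanishes at $r=T$. The second claim follows from $\ga+\ep+\ka\le1$ and
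\[
\big|\cos(t|\xi|)-\cos(s|\xi|)\big|+\jb{\xi}\,|g(t)-g(s)|\lesssim\min\big(1,|t-s|\jb{\xi}\big)\le|t-s|^{\ga+\ep}\jb{\xi}^{\ga+\ep}.\qedhere
\]
\end{proof}

\section{Pathwise wave equation}\label{sec:young}

In this section the input is a continuous function $Z$ on $\R^{1+d}$ such that, for some constant $K$,
\begin{equation}\label{e:growth}
|Z(r,x)|\le K\jb{x}^{\ep/2}\qquad\text{on }[-1,T+1]\times\R^d .
\end{equation}
We first define the wave integral against $DZ$, and then solve the equation.

\subsection{The wave integral}

For a compactly supported function $h$ such that $Dh$ is defined, set
\begin{equation}\label{e:W}
W(h)=\int_{\R^{1+d}}Z\;Dh .
\end{equation}
For $t\in[0,T]$, we define a distribution $W_t$, and its product with $f\in\ch^\al_{\mathrm{loc}}$, by
\[
\langle W_t,\phi\rangle=W(\1_{[0,t)}\otimes\phi),\qquad\langle fW_t,\phi\rangle=W(\1_{[0,t)}\otimes f\phi).
\]
By \eqref{e:indic} and Lemma \ref{lem:prod}, these quantities are well defined and continuous in $t$ and $f$. So $fW_t$ is the unique continuous extension of the usual product with smooth functions $f$. By Lemma \ref{lem:besov}(i) and density, it coincides for $f\in\cb^{\ka,\nu}$ with the product used in \cite{CDST}.

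\begin{definition}\label{def:sol}
For $u\in\cxl$, consider the Riemann sums of \cite[Definition 4.3]{CDST},
\[
(\cj^{(n)}u)_t=\sum_{k:\,t_k<t}\cg_{t-t_k}\big(u_{t_k}(W_{t_{k+1}}-W_{t_k})\big).
\]
We say that $u$ solves \eqref{e:wave} if for every $t\in[0,T]$, in the sense of distributions,
\begin{equation}\label{e:mild}
u_t=\bar u_t+\lim_{n\to\infty}(\cj^{(n)}u)_t .
\end{equation}
\end{definition}

The Stratonovich solutions of \cite{CDST} are those for which $u\in\ce$ and the limit holds in $\ce$. We will prove existence in that sense, and uniqueness in the wider sense of Definition \ref{def:sol}.

Since $G_t$ is even, the Riemann sums satisfy the first identity below. We take the second one as the definition of the wave integral $\ci u$:
\begin{equation}\label{e:I}
\langle(\cj^{(n)}u)_t,\phi\rangle=W\big((u\psi^t)^{(n)}\big),\qquad\langle(\ci u)_t,\phi\rangle=W(u\psi^t).
\end{equation}
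This makes sense for $u\in\cxl$ by Lemmas \ref{lem:key} and \ref{lem:wave}, because $\psi^t$ has compact support.

For $R\ge1$, let $\ci_R$ and $\cj_R^{(n)}$ be given by \eqref{e:W} and \eqref{e:I} with $Z$ replaced by $Z_R=Z\1_{\{|x|<R+T+1\}}$. We also introduce the cone
\[
\ck_R=\{(t,x):\ 0\le t\le T,\ |x|<R+T-t\}\ \supset\ [0,T]\times\bfb_R .
\]
Two paths are said to agree on $\ck_R$ if their values at each time $t$ agree on $\bfb_{R+T-t}$.

\begin{proposition}\label{prop:int}
\textnormal{(i)} For $v\in\cx$, $R\ge1$ and $t\in[0,T]$, we have $(\ci_Rv)_0=0$ and
\begin{align}
M_t(\ci_Rv)&\lesssim R^{\ep/2}\Big(\|v_0\|_\al+\int_0^tN_r(v)\,dr\Big),\label{e:gron}\\
M_t(\ci_Rv-\cj^{(n)}_Rv)&\lesssim2^{-n\ep}R^{\ep/2}N_t(v).\label{e:riem}
\end{align}

\noindent\textnormal{(ii)} If $u\in\cxl$ and $v\in\cx$ agree on $\ck_R$, then $\ci u=\ci_Rv$ and $\cj^{(n)}u=\cj_R^{(n)}v$ on $\ck_R$.

\noindent\textnormal{(iii)} If $u\in\cxl$, then $\ci u\in\cxl$, and $(\cj^{(n)}u)_t\to(\ci u)_t$ as distributions for every $t$.
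\end{proposition}

\begin{proof}
(i) Let $0\le s<s'\le t$. The path $\psi^{s'}-\psi^s$ vanishes from time $t$ on, and $|Z_R|\lesssim R^{\ep/2}$ on $[-1,T+1]\times\R^d$. So \eqref{e:key1} and Lemma \ref{lem:wave} give
\begin{align*}
\big|\langle(\ci_Rv)_{s'}-(\ci_Rv)_s,\phi\rangle\big|&\lesssim R^{\ep/2}\big\|D\big(v(\psi^{s'}-\psi^s)\big)\big\|_{L^1}\\
&\lesssim R^{\ep/2}\,|s'-s|^{\ga+\ep}\,\|\phi\|_{-\ka}\Big(\|v_0\|_\al+\int_0^tN_r(v)\,dr\Big).
\end{align*}
Also $(\ci_Rv)_0=0$, since $\psi^0=0$. The duality between $\ch^\ka$ and $\ch^{-\ka}$ now gives \eqref{e:gron}. Using \eqref{e:key2} in place of \eqref{e:key1}, we get \eqref{e:riem}.

(ii) Let $\phi$ be supported in $\bfb_{R+T-t}$. By finite speed of propagation, $\psi^t$ vanishes outside $\ck_R$. Hence $u\psi^t$ and $v\psi^t$ are the same path $h$. Both $h$ and $h^{(n)}$ vanish outside $[0,T]\times\bfb_{R+T}$, so $Dh$ and $Dh^{(n)}$ vanish wherever $Z\ne Z_R$. The claim follows from \eqref{e:I}.

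(iii) For each $R$, apply (i) and (ii) to $v=\chi u$, where $\chi\in\cac_c^\infty$ equals $1$ on $\bfb_{R+T}$.
\end{proof}

\subsection{Wellposedness in any dimension}

By Proposition \ref{prop:int}(iii), equation \eqref{e:mild} is the linear equation $u=\bar u+\ci u$. We solve it by summing the Picard series.

\begin{theorem}\label{thm:det}
Assume \eqref{e:param} and \eqref{e:growth}, and let $(u_0,\dot u_0)\in\ch^1\times L^2$. Then \eqref{e:mild} has a unique solution $u$ in $\cxl$. It belongs to $\ce$, and $\cj^{(n)}u\to u-\bar u$ in $\ce$. In particular, $u$ is the unique solution in $\ce$.
\end{theorem}

\begin{proof}
In this proof the constants may also depend on the initial data.

\noindent\textit{Step 1: Iteration.} Let $v\in\cx$. The paths $\ci_R^kv$ vanish at time $0$ for $k\ge1$. So \eqref{e:gron} and $N_r\lesssim M_r$ give, by induction on $k\ge0$,
\begin{equation}\label{e:iter}
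M_t(\ci_R^{k+1}v)\le CR^{\ep/2}N_T(v)\,\frac{(CR^{\ep/2}t)^k}{k!},
\end{equation}
with $C$ independent of $k,R,t$ and $v$. Next, iterating Proposition \ref{prop:int}(ii), we get for $w\in\cxl$ and $k\ge0$
\begin{equation}\label{e:local}
w=v\ \text{ on }\ck_R\quad\Longrightarrow\quad\ci^kw=\ci_R^kv\ \text{ on }\ck_R .
\end{equation}

\noindent\textit{Step 2: Uniqueness.} The difference $w$ of two solutions satisfies $w=\ci^kw$ for all $k$. Let $\chi\in\cac_c^\infty$ equal $1$ on $\bfb_{R+T}$. By \eqref{e:local}, $w$ agrees on $\ck_R$ with $\ci_R^k(\chi w)$, which tends to $0$ by \eqref{e:iter}. Since $R$ is arbitrary, $w=0$.

\noindent\textit{Step 3: Existence.} By \eqref{e:iter} and Lemma \ref{lem:wave}, the series $u^R=\sum_{k\ge0}\ci_R^k\bar u$ converges for the norm $M_T$. Its sum satisfies $u^R=\bar u+\ci_Ru^R$ and
\begin{equation}\label{e:uR}
M_t(u^R)\lesssim R^{\ep/2}\exp(CR^{\ep/2}t)\lesssim R^{\ep/2}e^{btR/8}.
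\end{equation}
The last bound holds because $CR^{\ep/2}-bR/8$ is bounded above. By \eqref{e:local}, the series $u=\sum_{k\ge0}\ci^k\bar u$ converges on each cone $\ck_R$, and agrees there with $u^R$. Thus $u\in\cxl$. By Proposition \ref{prop:int}(ii), we have $u=\bar u+\ci u$ on every cone, hence everywhere.

\noindent\textit{Step 4: Weights.} Let $f$ be either of the paths $u$ and $2^{n\ep}(\ci u-\cj^{(n)}u)$. On $\ck_R$ it agrees with the path $f^R$ equal to $u^R$ or to $2^{n\ep}(\ci_Ru^R-\cj_R^{(n)}u^R)$, respectively. In both cases \eqref{e:uR} and \eqref{e:riem} give $M_t(f^R)\lesssim R^\ep e^{btR/8}$. Let $0\le s<t\le T$. Since $\nu_t\ge bt>0$, Lemma \ref{lem:besov}(iii) shows that $f_t-f_s\in\cb^{\ka,\nu_t}$ and
\[
\|f_t-f_s\|_{\cb^{\ka,\nu_t}}\lesssim|t-s|^{\ga+\ep}\sup_{R\ge1}R^\ep e^{-btR/8}\lesssim|t-s|^{\ga+\ep}\,t^{-\ep}\le|t-s|^\ga .
\]
The initial value $f_0$ is $u_0$ or $0$, and it is covered by Lemma \ref{lem:besov}(ii). So $f\in\ce$ and $\|f\|_\ce\lesssim1$. This means that $u\in\ce$ and $\|\ci u-\cj^{(n)}u\|_\ce\lesssim2^{-n\ep}$. Finally $\bar u\in\ce$ and $\ce\subset\cxl$, by Lemmas \ref{lem:wave} and \ref{lem:besov}.
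\end{proof}

\section{The case of Gaussian noises}\label{sec:noise}

It remains to put the noise \eqref{e:cov} in the form \eqref{e:W}. Let $m$ be the spectral measure of $|t|^{-a_0}$. Thus $m(d\la)=c_{a_0}|\la|^{a_0-1}d\la$ if $a_0>0$, and $m=\delta_0$ if $a_0=0$. Writing $\zeta=(\la,\xi)$, we use the spectral representation
\[
\dot W(h)=\int_{\R^{1+d}}\hat h(\zeta)\,\widehat B(d\zeta).
\]
Here $\widehat B$ is a Hermitian Gaussian random measure, with $\E|\int f\,d\widehat B|^2=\int|f|^2\,d(m\otimes\mu)$. Set
\[
\al_*=\inf\Big\{s>0:\ \int_{\R^d}\jb{\xi}^{-2s}\mu(d\xi)<\infty\Big\}.
\]
Condition \eqref{e:cond} with $\rho=1$ says exactly that $a_0+2\al_*<1$. It is therefore equivalent to the existence of $\ga,\ka$ such that
\begin{equation}\label{e:range}
\ga>\frac{a_0}2,\qquad\ka>\al_*,\qquad\ga+\ka<1-\frac{a_0}2-\al_* .
\end{equation}
Given such a pair, we take
\[
\be=\frac{a_0}2+2\ep,\qquad\al=\al_*+2\ep,
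\]
with $\ep>0$ so small that \eqref{e:param} holds.

We need the following consequence of Kolmogorov's criterion \cite[Chapter I, Theorem 2.1]{RY}. Let $Z$ be a centered Gaussian field on $\R^{1+d}$ with $\E|Z(z)-Z(z')|^2\le C|z-z'|^\ep$. Then $Z$ has a continuous version, and the supremum of $|Z|$ over any compact box has finite moments of all orders.

\begin{lemma}\label{lem:Z}
There is a continuous Gaussian field $Z$ on $\R^{1+d}$ with the following properties.

\noindent\textnormal{(i)} Almost surely, $\jb{x}^{-\delta}Z(r,x)$ is bounded on $[-1,T+1]\times\R^d$ for every $\delta>0$.

\noindent\textnormal{(ii)} If $h\in\cac_c^\infty(\R^{1+d})$, or $h=\1_{[0,t)}\otimes\phi$ with $\phi\in\cac_c^\infty$, then $\dot W(h)=\int Z\,Dh$ almost surely.
\end{lemma}

\begin{proof}
For $h$ as in (ii) we have $Dh\in L^1$ and $\widehat{Dh}=\sigma\hat h$, where
\[
\sigma(\zeta)=\Big(1+\int_{-1}^1\frac{1-\cos(\tau\la)}{|\tau|^{1+\be-\ep}}\,d\tau\Big)\Big(1+\int_{|y|\le1}\frac{1-\cos(y\cdot\xi)}{|y|^{d+\al-\ep}}\,dy\Big)\gtrsim\jb{\la}^{\be-\ep}\jb{\xi}^{\al-\ep}.
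\]
The lower bound comes from rescaling $\tau$ by $|\la|$ and $y$ by $|\xi|$. By our choice of $\al$ and $\be$,
\[
\int\frac{\jb{\zeta}^\ep}{\sigma(\zeta)^2}\,m(d\la)\mu(d\xi)\lesssim\int\jb{\la}^{-a_0-\ep}m(d\la)\int\jb{\xi}^{-2\al_*-\ep}\mu(d\xi)<\infty .
\]
Consequently
\[
Z(z)=\int_{\R^{1+d}}\frac{e^{-\imath z\cdot\zeta}}{\sigma(\zeta)}\,\widehat B(d\zeta)
\]
is a real stationary Gaussian field with $\E|Z(z)-Z(z')|^2\le C|z-z'|^\ep$. We take its continuous version.

For $k\in\mathbb Z^d$, let $S_k$ be the supremum of $|Z|$ over $[-1,T+1]\times(k+[0,1]^d)$. The $S_k$ have the same law and finite moments of all orders. So for each integer $q\ge1$, the sum $\sum_k\jb{k}^{-d-1}S_k^q$ has a finite expectation. Hence $\sup_k\jb{k}^{-(d+1)/q}S_k<\infty$ almost surely, which proves (i).

Since $Dh\in L^1$ and $1/\sigma\in L^2(m\otimes\mu)$, we may exchange the two integrals and get
\[
\int Z\,Dh=\int\frac{\widehat{Dh}}{\sigma}\,d\widehat B=\int\hat h\,d\widehat B=\dot W(h).
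\]
This is (ii).
\end{proof}

By (ii), the path $(W_t)$ which Section \ref{sec:young} associates with $Z$ is a version of the time integral of the noise. It is continuous with values in distributions. Two such versions coincide almost surely, as one sees by testing on countably many times and test functions. So $(W_t)$ is the driver of \cite{CDST}, and we can state the detailed form of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:main}
Let $d\ge1$ and $T>0$, and assume \eqref{e:cond} with $\rho=1$. Let $(\ga,\ka)$ be any pair satisfying \eqref{e:range}. Then almost surely the following holds, for all $(u_0,\dot u_0)\in\ch^1\times L^2$, $b_0\ge0$ and $b>0$. Equation \eqref{e:mild} has a unique solution in $\Esp$, and the Riemann sums of this solution converge in $\Esp$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:Z}(i), the bound \eqref{e:growth} holds almost surely with a finite random constant $K$. Theorem \ref{thm:det} applies on that event.
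\end{proof}

\begin{remark}
In \cite[Proposition 5.6]{CDST}, the exponents satisfy $\ga+\theta>1$, $\ka>\al'$ and $\ga+\ka+\al'<\theta$ for some $\theta<1-a_0/2$ and $\al'>\al_*$. Every such pair $(\ga,\ka)$ satisfies \eqref{e:range}.

That proposition also records the Besov regularity of the driver. We did not need it, but it follows from Lemma \ref{lem:Z}. Indeed $\|\vp_j-\vp_j(\cdot-y)\|_{L^1}\lesssim(2^j|y|)^\al$, so that $\|\Dx\vp_j\|_{L^1}\lesssim2^{j\al}$. Together with \eqref{e:indic}, this gives for every $\delta>0$ a finite random constant $K_\delta$ such that
\[
|\vp_j*(W_t-W_s)(x)|\le K_\delta\,\jb{x}^\delta\,|t-s|^{1-\be}\,2^{j\al}.
\]
For $\delta p<1$, the function $\jb{x}^{\delta p}$ is integrable against the weight $P(x)=(1+|x|^{d+1})^{-1}$. Thus $W$ has a finite norm in the space $\cac^{1-\be}([0,T];\cb^{-\al,P}_{p,\infty})$ of \cite{CDST}, for every finite $p$ and all small $\ep$.
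\end{remark}

We end with the homogeneous case, which is the last assertion of Theorem \ref{thm:main}.

\begin{corollary}\label{cor:scaling}
Suppose that $\Gamma\ne0$ and $\Gamma(cx)=c^{-a}\Gamma(x)$ for all $c>0$, where $a>0$. Then for any $\rho$, condition \eqref{e:cond} is equivalent to $a_0+a<\rho$. In particular, Proposition \ref{prop:main} applies in every dimension when $a_0+a<1$.
\end{corollary}

\begin{proof}
The scaling of $\Gamma$ gives $\mu(\bfb_R)=R^a\mu(\bfb_1)$, with $0<\mu(\bfb_1)<\infty$. Hence
\[
\int_{\R^d}\jb{\xi}^{-s}\mu(d\xi)=a\,\mu(\bfb_1)\int_0^\infty\frac{R^{a-1}}{(1+R)^s}\,dR,
\]
which is finite if and only if $s>a$. Take $s=\rho-a_0-\eta$.
\end{proof}

\end{document}
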